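\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uhd}{\underline{\mathrm{hd}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the Kropholler--Mislin conjecture with rational coefficients]{On the Kropholler--Mislin conjecture with rational coefficients and Leray complexes}
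\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kropholler--Mislin conjecture predicts that a group acting with finite stabilizers on a finite-dimensional contractible complex has a finite-dimensional classifying space for proper actions. We prove its rational version for countable groups whose finite subgroups have a normal subgroup of prime power order with index a product of boundedly many primes. No bound on lengths or ranks of finite subgroups is needed. The integral conjecture is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

The \textit{classifying space for proper actions} of a discrete group $G$, written $\uE G$, is a $G$-CW complex with finite stabilizers in which every finite subgroup has a contractible fixed point set. Such a complex is in particular contractible. The \textit{Kropholler--Mislin conjecture}, which goes back to \cite{KM}, asserts that this weaker property already decides finite dimensionality: if $G$ acts with finite stabilizers on some finite-dimensional contractible complex $X$, then $\uE G$ has a finite-dimensional model.

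The difficulty is that a finite subgroup may have a complicated fixed point set in $X$, or none at all. Repairing these sets one subgroup at a time can add a dimension at each step of a chain of subgroups. Some loss does occur: Leary--Nucinkis \cite{LN} and Leary--Petrosyan \cite{LP} found groups for which the dimension of $\uE G$ exceeds the virtual cohomological dimension by any given amount.

Accordingly, the general results known to us bound the finite subgroups in some way. Kropholler and Mislin \cite{KM} treated groups with a bound on the orders of finite subgroups. L\"uck \cite{Luck} replaced it by a bound on the lengths of chains of finite subgroups, and Mart\'inez-P\'erez \cite{MP} gave estimates in terms of ranks for restricted families of finite subgroups. In a different direction, Flores and Nucinkis \cite{FN} computed the relevant homological dimension for elementary amenable groups. The conjecture has recently been discussed for totally disconnected groups as well \cite{CMN}.

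This article gives a partial result: we neither prove nor disprove the conjecture. We show that, after passing to rational coefficients, normal subgroups of prime power order need not be bounded at all. Suppose that every finite subgroup of $G$ has a normal subgroup of prime power order whose index is a product of at most $l$ primes, and that $X$ is acyclic of dimension $d$. Then the rational Bredon homological dimension of $G$ satisfies
\[ \uhd_\Q\, G\leq (l+2)(d+l+2)+l-2 \]
(Theorem \ref{thm:main}). If $G$ is countable, it follows that $G$ acts with finite stabilizers on a finite-dimensional complex in which every finite subgroup has a $\Q$-acyclic fixed point set (Theorem \ref{thm:geometric}). This applies, for instance, to all countable groups as above whose finite subgroups have prime power order.

Instead of repairing $X$, we study the simplicial complex that records which collections of finite subgroups generate a finite subgroup. Smith theory controls the mod $p$ homology of a part of this complex. That observation underlies the fixed point theorems of Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\k{a}tkowski \cite{ABJLMS}. The point for us is that the resulting bound concerns \textit{finite} subcomplexes, so it passes to characteristic zero, where different primes can be combined. The fixed point sets in $X$ do not have this feature; see Example \ref{ex:telescope}.\medskip

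\noindent\textbf{Notation.} We write $\cP$ for the poset of all finite subgroups of $G$, and $\langle\sigma\rangle$ for the subgroup generated by a set $\sigma$ of subgroups. The number of prime factors of $m$, counted with multiplicity, is $\Omega(m)$. For a finite group $K$ and a prime $p$, the largest normal $p$-subgroup of $K$ is $O_p(K)$, and
\[ \nu_p(K)=\Omega\big([K:O_p(K)]\big). \]
We say that $G$ is of \textit{type $(d,l)$} if the following two conditions hold.
\begin{itemize}
\item There is a $\Z$-acyclic $G$-CW complex $X$ of dimension at most $d$ with finite stabilizers.
\item For every $K\in\cP$ there is a prime $p$, which may depend on $K$, such that $\nu_p(K)\leq l$.
\end{itemize}

\section{The nerve of the finite subgroups}

A simplicial complex $L$ on a set $V$ is a collection of finite subsets of $V$ that contains $\emptyset$ and is closed under taking subsets. Elements of $V$ need not be vertices of $L$. For $W\subseteq V$, the induced subcomplex on $W$ is denoted $L[W]$.

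\begin{definition}
Let $\cF\subseteq\cP$ be non-empty and closed under taking subgroups. The \textit{nerve} $N(\cF)$ is the simplicial complex on $\cP$ consisting of the finite sets $\sigma$ with $\langle\sigma\rangle\in\cF$.
\end{definition}

Recall that $L$ is \textit{$a$-Leray} over a field $k$, where $a\geq0$, if $\tilde H_j(L[W];k)=0$ for every $j\geq a$ and every finite $W\subseteq V$. This section is devoted to the following result.

\begin{theorem}\label{thm:leray}
If $G$ is of type $(d,l)$, then $N(\cP)$ is $\lambda$-Leray over $\Q$, where
\[ \lambda=(l+1)(d+l+2)+2l. \]
\end{theorem}

\subsection{Leray complexes}

The \textit{star} of $\tau\in L$ is $\st_L(\tau)=\{\sigma : \sigma\cup\tau\in L\}$. The \textit{pullback} of $L$ along a function $f\colon V'\to V$ is the complex $f^*L$ of finite sets $\sigma\subseteq V'$ with $f(\sigma)\in L$. We will use Quillen's fibre lemma \cite[Proposition 1.6]{Quillen}: a map of posets is a homotopy equivalence if the preimage of every principal lower set is contractible.

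\begin{lemma}\label{lem:basic}
Let $L$ be $a$-Leray over $k$.
\begin{enumerate}
\item Every pullback of $L$ is $a$-Leray over $k$.
\item Every star in $L$ is $a$-Leray over $k$.
\item If $k=\F_p$, then $L$ is $a$-Leray over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $(f^*L)[W]\to L[f(W)]$ is a homotopy equivalence, because the preimage of every closed simplex is a simplex.

(2) By iteration we may assume that $\tau=\{v\}$. If $v\in W$, then $\st_L(\tau)[W]$ is a cone. Otherwise it is the link of $v$ in $L[W\cup\{v\}]$, and the claim follows from the exact sequence
\[ \tilde H_{j+1}\big(L[W\cup\{v\}];k\big)\to\tilde H_j\big(\st_L(\tau)[W];k\big)\to\tilde H_j\big(L[W];k\big). \]

(3) The rational Betti numbers of a finite complex are at most its mod $p$ Betti numbers.
\end{proof}

The next lemma lets us enlarge a Leray complex. Its proof uses the dictionary between Leray numbers and Castelnuovo--Mumford regularity exploited by Kalai and Meshulam \cite{KalaiMeshulam}. If $L$ is a complex on a finite set $W$, let $S=k[x_w : w\in W]$ and let $I_L\subseteq S$ be the ideal spanned by the monomials whose support is not in $L$. By Hochster's formula \cite[Corollary 5.12]{MS}, $L$ is $a$-Leray over $k$ if and only if $\reg(S/I_L)\leq a$. Moreover, the shifts in the minimal multigraded free resolution of $I_L$ are squarefree, and their supports are not in $L$.

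\begin{lemma}\label{lem:gluing}
Let $A\subseteq B$ be simplicial complexes on the same set. Suppose that, over $k$, the complex $A$ is $a$-Leray and $\st_B(\tau)$ is $b$-Leray for every $\tau\in B\setminus A$. Then $B$ is $(a+b+1)$-Leray over $k$.
\end{lemma}

\begin{proof}
The hypotheses pass to induced subcomplexes, so we may assume that the underlying set is finite and that $A\neq B$. Then $I_B\subsetneq I_A$. Let $F_*$ be the minimal multigraded free resolution of $I_A$. Since $\reg I_A\leq a+1$, the module $F_i$ is a sum of modules $S(-\tau)$ with $\tau\notin A$ and $|\tau|\leq i+a+1$.

Let $F_i'\subseteq F_i$ be the sum of the homogeneous components whose multidegree has support not in $B$. These are submodules, and they form a subcomplex. In a multidegree with support in $B$, both $F'_*$ and $I_B$ vanish. In any other multidegree, both $F_*/F_*'$ and $I_A/I_B$ vanish. Hence $F_*/F_*'$ is a resolution of $I_A/I_B$.

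The image of a summand $S(-\tau)$ in $F_i/F_i'$ is zero if $\tau\notin B$, and is $(S/I_{\st_B(\tau)})(-\tau)$ if $\tau\in B$. Thus $\reg(F_i/F_i')\leq i+a+1+b$, and
\[ \reg(I_A/I_B)\leq\max_i\big(\reg(F_i/F_i')-i\big)\leq a+b+1. \]
The exact sequence $0\to I_A/I_B\to S/I_B\to S/I_A\to0$ gives the same bound for $\reg(S/I_B)$.
\end{proof}

\subsection{Subgroups of prime power order}

\begin{lemma}\label{lem:poset}
Let $W\subseteq\cP$ be finite. Then $N(\cF)[W]$ is homotopy equivalent to the poset
\[ \Lambda_W=\{\langle\sigma\rangle : \emptyset\neq\sigma\in N(\cF)[W]\}. \]
If $\Omega(|K|)\leq m$ for all $K\in\cF$, then $N(\cF)$ is $m$-Leray over every field.
\end{lemma}

\begin{proof}
Consider the map $\sigma\mapsto\langle\sigma\rangle$. The preimage of the lower set of $H\in\Lambda_W$ consists of all non-empty subsets of $\{K\in W : K\leq H\}$, so the fibre lemma applies. If the trivial subgroup belongs to $\Lambda_W$, then $\Lambda_W$ is a cone. Otherwise, under the last hypothesis, its chains have at most $m$ elements, and so its dimension is less than $m$.
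\end{proof}

\begin{lemma}\label{lem:index}
Let $K\leq M$ be finite groups. Then $\nu_p(K)\leq\nu_p(M)$. If equality holds, then $O_p(K)=K\cap O_p(M)$ and $M=K\,O_p(M)$.
\end{lemma}

\begin{proof}
We have $K\cap O_p(M)\leq O_p(K)$. Therefore each of the numbers
\[ [K:O_p(K)],\qquad [K:K\cap O_p(M)]=[K\,O_p(M):O_p(M)],\qquad [M:O_p(M)] \]
divides the next. If the first and the last have equally many prime factors, all three are equal.
\end{proof}

In particular, we may form the complexes
\[ N_{p,j}=N\big(\{K\in\cP : \nu_p(K)\leq j\}\big),\qquad j\geq0. \]
The faces of $N_{p,0}$ are the sets of subgroups that generate a finite $p$-group. For the rest of this section, $G$ is of type $(d,l)$ and $X$ is as in the definition.

\begin{proposition}\label{prop:smith}
For every prime $p$, the complex $N_{p,0}$ is $(d+l+1)$-Leray over $\F_p$.
\end{proposition}

\begin{proof}
We first check that, for $H\in\cP$, the subcomplex of $N_{p,0}$ induced on the subgroups of $H$ is $l$-Leray. If $\nu_p(H)\leq l$, this subcomplex is the pullback of the nerve of the $p$-subgroups of $H/O_p(H)$, and Lemmas \ref{lem:poset} and \ref{lem:basic} apply. Otherwise $\nu_q(H)\leq l$ for a prime $q\neq p$. Then every $p$-subgroup of $H$ embeds in $H/O_q(H)$, and Lemma \ref{lem:poset} applies directly.

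Now let $W\subseteq\cP$ be finite, and consider the first quadrant double complex
\[ D_{a,b}=\bigoplus_{\sigma\in N_{p,0}[W],\ |\sigma|=a+1}C_b\big(X^{\langle\sigma\rangle};\F_p\big), \]
whose differential in $a$ is the alternating sum of the inclusions of fixed point sets. By Smith's theorem \cite[Theorem VII.10.5]{Brown}, a finite $p$-group acting on a finite-dimensional $\F_p$-acyclic complex has a non-empty $\F_p$-acyclic fixed point set. So the total complex of $D$ has the homology of $N_{p,0}[W]$.

On the other hand, a cell $c$ lies in $X^{\langle\sigma\rangle}$ exactly when $\sigma$ is contained in $W_c=\{K\in W : K\leq G_c\}$. Taking homology first with respect to $a$ therefore gives
\[ \bigoplus_{\dim c=b}H_a\big(N_{p,0}[W_c];\F_p\big). \]
This vanishes for $b>d$, and by the first paragraph it vanishes for $a>l$. Hence $N_{p,0}[W]$ has no mod $p$ homology above degree $d+l$.
\end{proof}

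\begin{proposition}\label{prop:layers}
For every prime $p$ and every $j\geq0$, the complex $N_{p,j}$ is $\big((j+1)(d+l+2)-1\big)$-Leray over $\F_p$.
\end{proposition}

\begin{proof}
The case $j=0$ is Proposition \ref{prop:smith}. By induction and Lemma \ref{lem:gluing}, it is enough to show that the star in $N_{p,j}$ of any $\tau\in N_{p,j}\setminus N_{p,j-1}$ is $(d+l+1)$-Leray over $\F_p$.

Put $K=\langle\tau\rangle$, so that $\nu_p(K)=j$. The vertices of the star form the set $V$ of those $H\in\cP$ for which $\langle K,H\rangle$ is finite with $\nu_p(\langle K,H\rangle)=j$. For $H\in V$ set
\[ f(H)=O_p\big(\langle K,H\rangle\big). \]
We claim that the star is $f^*N_{p,0}$. Lemma \ref{lem:basic} and Proposition \ref{prop:smith} then finish the proof.

Let $\sigma\subseteq V$ be finite and put $M=\langle\sigma\cup\tau\rangle$. If $\sigma$ belongs to the star, then $M$ is finite and $\nu_p(M)=j$. Lemma \ref{lem:index} gives $f(H)\leq O_p(M)$ for all $H\in\sigma$, so $f(\sigma)\in N_{p,0}$.

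Conversely, assume that $P=\langle f(\sigma)\rangle$ is a finite $p$-group. The group $K$ normalizes each $f(H)$, and so it normalizes $P$. By Lemma \ref{lem:index}, $\langle K,H\rangle=Kf(H)$ for $H\in\sigma$. Thus $M=KP$ is finite. Its normal $p$-subgroup $O_p(K)P$ has index dividing $[K:O_p(K)]$. Hence $\nu_p(M)\leq j$, and $\sigma$ belongs to the star.
\end{proof}

\subsection{Combining the primes}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
Let $B=N(\cP)$, and let $A$ be the nerve of the set of $K\in\cP$ with $\Omega(|K|)\leq2l$. By Lemma \ref{lem:poset}, $A$ is $2l$-Leray over $\Q$.

Take $\tau\in B\setminus A$, put $K=\langle\tau\rangle$, and choose a prime $p$ with $\nu_p(K)\leq l$. For a prime $q\neq p$ the group $K$ embeds in $K/O_p(K)\times K/O_q(K)$. So $2l<\Omega(|K|)\leq\nu_p(K)+\nu_q(K)$, and $\nu_q(K)>l$. By Lemma \ref{lem:index}, every finite subgroup $M\geq K$ has $\nu_q(M)>l$ for all $q\neq p$. As $G$ is of type $(d,l)$, this forces $\nu_p(M)\leq l$.

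Consequently, the stars of $\tau$ in $B$ and in $N_{p,l}$ coincide. By Proposition \ref{prop:layers} and Lemma \ref{lem:basic}, this star is $\big((l+1)(d+l+2)-1\big)$-Leray over $\F_p$, and hence over $\Q$. The bound does not depend on $p$, so Lemma \ref{lem:gluing} with $k=\Q$ yields the theorem.
\end{proof}

A minimal non-face with $m$ elements induces a sphere of dimension $m-2$. We thus obtain a Helly property, which for $p$-groups is the one used in \cite{ABJLMS}.

\begin{corollary}
Let $G$ be of type $(d,l)$. Finitely many finite subgroups of $G$ generate a finite subgroup provided that any at most $\lambda+1$ of them do.
\end{corollary}

\section{Bredon homology and the nerve}

\subsection{Review of Bredon homology}

Let $\mathcal{O}G$ be the category of $G$-sets $G/K$, $K\in\cP$, and $G$-maps. Let $R$ be a commutative ring and $A$ a covariant functor from $\mathcal{O}G$ to $R$-modules. The cellular chains $G/K\mapsto C_*((\uE G)^K;R)$ form a free resolution of the constant contravariant functor $\underline R$. Tensoring it with $A$ over $\mathcal{O}G$ defines the \textit{Bredon homology} $H^G_*(\uE G;A)$. The \textit{Bredon homological dimension} $\uhd_R\,G$ is the supremum of the degrees in which this homology is non-zero for some $A$. Equivalently, it is the flat dimension of $\underline R$; see \cite{Nucinkis}.

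\begin{theorem}\label{thm:main}
If $G$ is of type $(d,l)$, then $\uhd_\Q\,G\leq(l+2)(d+l+2)+l-2$.
\end{theorem}

No assumption on the cardinality of $G$ is made here. For countable groups the bound has a geometric counterpart, which is the rational form of the conjecture.

\begin{theorem}\label{thm:geometric}
Let $G$ be a countable group of type $(d,l)$. Then there is a $G$-CW complex $Y$ with finite stabilizers, of dimension at most $(l+2)(d+l+2)+l-1$, such that $Y^K$ is simply connected and $\Q$-acyclic for every finite subgroup $K$.
\end{theorem}

\subsection{From the nerve to the orbit category}

For a poset $\Lambda$ and a covariant functor $A$ from $\Lambda$ to $k$-vector spaces, write $H_*(\Lambda;A)=\Tor^\Lambda_*(\underline k,A)$. It is computed by the standard complex with terms $\bigoplus_{K_0<\dots<K_b}A(K_0)$.

\begin{lemma}\label{lem:posethomology}
If $N(\cP)$ is $a$-Leray over $k$, then $H_b(\cP;A)=0$ for all $A$ and all $b>a$.
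\end{lemma}

\begin{proof}
Call a finite set $\Lambda\subseteq\cP$ closed if it contains $\langle\sigma\rangle$ whenever $\emptyset\neq\sigma\subseteq\Lambda$ and $\langle\sigma\rangle$ is finite. The poset $\cP$ is the directed union of its closed subsets, and the standard complex commutes with such unions. So it suffices to treat a closed $\Lambda$.

A functor on a finite poset has a finite filtration whose quotients are each concentrated at one element. If $A$ is concentrated at $K$, the standard complex gives
\[ H_b(\Lambda;A)=\tilde H_{b-1}(\Lambda_{>K};k)\otimes A(K). \]
The set $\Lambda_{>K}$ is again closed. By Lemma \ref{lem:poset} it is homotopy equivalent to $N(\cP)[\Lambda_{>K}]$, so the right-hand side vanishes for $b-1\geq a$.
\end{proof}

\begin{proposition}\label{prop:spectral}
Let $k$ be a field in which the orders of all finite subgroups of $G$ are invertible. Suppose that there is a $k$-acyclic $G$-CW complex of dimension at most $d$ with finite stabilizers, and that $N(\cP)$ is $a$-Leray over $k$. Then $\uhd_k\,G\leq a+d$.
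\end{proposition}

\begin{proof}
Let $A$ be a covariant functor on $\mathcal{O}G$. We restrict it to $\cP$ by means of the projections $G/K\to G/H$ for $K\leq H$. As a contravariant functor on $\cP$, the functor $K\mapsto C_j((\uE G)^K;k)$ is the direct sum, over all $j$-cells $c$, of the functors represented by $G_c$. Since the fixed point sets are contractible, these functors form a projective resolution of $\underline k$ over $\cP$. Tensoring with $A$ over $\cP$ produces a complex $C_*$ with
\[ C_j=\bigoplus_{\dim c=j}A(G/G_c),\qquad H_*(C)=H_*(\cP;A). \]

The group $G$ acts on $C_*$. An element $g$ carries the summand of $c$ to that of $gc$ by the map induced by $xG_c\mapsto xg^{-1}G_{gc}$. The complex of coinvariants $(C_*)_G$ is the Bredon chain complex of $\uE G$ with coefficients in $A$. Each $C_j$ is a sum of modules induced from finite subgroups, so it is projective over $kG$. There is therefore a spectral sequence \cite[Section VII.5]{Brown}
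\[ E^2_{i,b}=H_i\big(G;H_b(\cP;A)\big)\Rightarrow H^G_{i+b}(\uE G;A). \]
Its terms vanish for $b>a$ by Lemma \ref{lem:posethomology}. They also vanish for $i>d$, because the cellular chains of the given complex form a projective $kG$-resolution of $k$ of length at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:leray} and Proposition \ref{prop:spectral} give
\[ \uhd_\Q\,G\leq\lambda+d=(l+2)(d+l+2)+l-2.\qedhere \]
\end{proof}

\subsection{A rational model}

The last step is the usual Eilenberg--Ganea construction, as in \cite{LM}, carried out over $\Q$.

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Put $m=\lambda+d+1$, and note that $m\geq3$. The category $\mathcal{O}G$ is countable, so $\underline\Q$ has a resolution by countably generated free modules. Its $(m-1)$-st syzygy is countably presented, and it is flat by Theorem \ref{thm:main}. By Lazard's theorem it is the colimit of a sequence of finitely generated free modules, so it has projective dimension at most one (compare \cite{Nucinkis}). Thus $\underline\Q$ has projective dimension at most $m$.

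Let $Y_0$ be the $(m-1)$-skeleton of $\uE G$. Every $Y_0^K$, $K\in\cP$, is $(m-2)$-connected. The functor $M(G/K)=H_{m-1}(Y_0^K;\Q)$ is an $m$-th syzygy of $\underline\Q$, and is therefore projective. By the Eilenberg swindle there is a free module $F$ such that $M\oplus F$ is free. For each basis element of $F$, at $G/K$ say, attach a cell $G/K\times D^{m-1}$ to $Y_0$ trivially at a vertex of $Y_0^K$. The resulting complex $Y_1$ has $(m-2)$-connected fixed point sets, and $G/K\mapsto H_{m-1}(Y_1^K;\Q)$ is free.

Choose a basis of this free module. After multiplication by a non-zero integer, a basis element at $G/K$ comes from integral homology. By the Hurewicz theorem it is then represented by a map $S^{m-1}\to Y_1^K$. Attach a cell $G/K\times D^m$ along each of these maps, and call the result $Y$. For every $K\in\cP$, the boundary map sends $C_m(Y^K;\Q)$ isomorphically onto $H_{m-1}(Y_1^K;\Q)$. Hence $Y^K$ is $\Q$-acyclic, and it is simply connected because $m\geq3$.
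\end{proof}

\section{Final remarks on the integral conjecture}

Theorem \ref{thm:geometric} is not a formal consequence of Smith theory, even if all finite subgroups are $p$-groups. The complex $X$ itself need not be a rational model.

\begin{example}\label{ex:telescope}
Let $T$ be the mapping telescope of the degree $p$ self-map of the circle, with the trivial action of the cyclic group $C$ of order $p$. Attach free orbits of $2$-cells to obtain a simply connected $C$-complex $T'$. Then $H_2(T')$ is the kernel of a surjection from a free $\Z C$-module onto $H_1(T)=\Z[1/p]$. It is $\Z$-free and cohomologically trivial, and hence projective \cite[Section VI.8]{Brown}. After adding free orbits of $2$-spheres it becomes free, and it can be killed by free orbits of $3$-cells. The result is a contractible $3$-dimensional $C$-complex with fixed point set $T$, and $H_1(T;\Q)\neq0$.
\end{example}

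When only one prime is involved, $\Q$ can be replaced by the local ring $\Z_{(p)}$.

\begin{corollary}\label{cor:local}
Suppose that all finite subgroups of $G$ are $p$-groups, and that there is a $\Z$-acyclic $G$-CW complex $X$ of dimension at most $d$ with finite stabilizers. Then $\uhd_{\Z_{(p)}}G\leq2d+2$.
\end{corollary}

\begin{proof}
By Smith's theorem, $G/K\mapsto C_*(X^K;\F_p)$ is a free resolution of $\underline{\F_p}$. So $H^G_j(\uE G;A)=0$ for $j>d$ whenever $pA=0$. Extensions and direct limits give the same vanishing for every $A$ with values in $p$-primary torsion groups. For an arbitrary $A$ with values in $\Z_{(p)}$-modules, the kernel and cokernel of $A\to A\otimes\Q$ are of this kind. Now apply Theorem \ref{thm:main} with $l=0$.
\end{proof}

For these groups, the primes $q\neq p$ are exactly what our argument misses. Proposition \ref{prop:spectral} is valid over $\F_q$, but Lemma \ref{lem:basic}(3) has no analogue there: the six-vertex projective plane is $2$-Leray over $\F_3$ and over $\Q$, but not over $\F_2$. We do not know whether there is a function $f$ such that every complex that is $a$-Leray over $\Q$ is $f(a)$-Leray over every field. If there is, then Proposition \ref{prop:spectral} and the proof of Corollary \ref{cor:local} bound $\uhd_\Z\,G$. By \cite{Nucinkis} and \cite{LM}, the integral Kropholler--Mislin conjecture would then hold for all countable groups whose finite subgroups are $p$-groups.

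\end{document}
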